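\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem I}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\Lar}{\mathcal{L}_{\rm ring}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ovl}{\overline}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{[\![t]\!]}
\newcommand{\ls}{(\!(t)\!)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Norms and uniform definitions of valuations]{Norms and uniform existential definitions of valuations in function fields}
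\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becher, Daans and Dittmann showed that the valuation rings of a function field in one variable $F/K$ are uniformly existentially definable if $K$ is a global field, or if $K$ is large and $K(\sqrt{-1})$ has a separable quadratic extension.
We give a short proof of their theorem in all characteristics.
It uses no local-global principle over $F$ and no elliptic curves.
The main tool is the Riemann--Roch Theorem in the large case, and Hasse's theorem on quaternion algebras over global fields in the global case.

\medskip\noindent
{\sc Classification (MSC 2020):} 12L05, 12L99, 11R52, 12F20.
\end{abstract}
\maketitle

\section{Introduction}

Consider a field $F$ and a finite system of polynomial equations over $F$.
Projecting its set of solutions in $F$ to the first coordinate gives a subset of $F$, and the subsets arising in this way are called \emph{existentially definable} or \emph{diophantine}.
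A family of subsets is \emph{uniformly existentially definable} if one system, depending on finitely many parameters from $F$, produces all of its members.

The interest in such sets comes from Hilbert's 10th Problem.
For a \emph{function field in one variable} $F/K$, that is, a finite extension $F$ of a rational function field $K(T)$, the standard route to undecidability passes through an existential definition of a valuation ring of $F$ containing $K$.
Definitions of this kind, sometimes valid only on a sufficiently big subset of $F$, were found among others in the following situations:
\begin{itemize}
\item for real function fields \cite{Den78,MB05};
\item for rational function fields over $p$-adic fields and some of their subfields \cite{KR95,DD12};
\item for arbitrary function fields over number fields \cite{MB05,Eis07,MS17}.
\end{itemize}
These works treat one valuation at a time.
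Becher, Daans and Dittmann \cite{BDD23} obtained a uniform statement for two classes of base fields.
One is the class of \emph{global fields}, the finite extensions of $\mathbb{Q}$ and of the fields $\ff_p(u)$.
The other consists of \emph{large} fields, where $K$ is large if it is existentially closed in the Laurent series field $K\ls$; see \cite[Proposition 1.1]{Pop96} for equivalent conditions.
The purpose of this article is to give a simple proof of their main result.

\begin{mainthm}[Becher--Daans--Dittmann; Theorems \ref{T:large} and \ref{T:global}]
Let $F/K$ be a function field in one variable.
Suppose that $K$ is a global field, or that $K$ is large and $K(\sqrt{-1})$ admits a separable quadratic extension.
Then the family of nontrivial valuation rings of $F$ containing $K$ is uniformly existentially definable.
\end{mainthm}

We prove this in the precise forms of \cite[Theorems 9.10 and 10.11]{BDD23}, with the same numbers of parameters.
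In the large case this includes that the formula depends only on a bound for the genus, and that the parameters remain valid under regular extensions of the base field.
The results of \cite{BDD23} on holomorphy rings are not treated here.

The proof in \cite{BDD23} first defines the ring of all functions that are integral wherever a given quadratic form is locally anisotropic.
It relies on Mehmeti's local-global principle \cite{Meh19}, obtained by patching on Berkovich curves, together with a compactness argument in the space of all valuations of $F$ and a theory of residue forms that includes characteristic $2$.
For global $K$ it also needs Kato's cohomological Hasse principle \cite{Kat86} and an elliptic curve of positive rank that acquires no nonconstant points over $F$.
For large $K$, Daans \cite{Daa25} has since replaced the quadratic forms by cyclic algebras.
He obtains a definition of each single valuation ring, without uniformity, under the weaker assumption that $K(\sqrt{-1})$ is not algebraically closed.
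His argument again uses Mehmeti's principle and the compactness argument.

These tools can be avoided by asking for less.
To define a valuation ring $\mc{O}_v$, it is enough to define some subset of its maximal ideal that contains the prime ideal of $v$ in one ring of $S$-integers.
The subset never has to be computed, and $S$ is at our disposal.
This reduces the theorem to showing that $1+\eps h$ is a norm for a suitable constant $\eps\neq 0$, where $h$ is a function whose poles lie at points of our choosing.
Over a large field we write down the solution as a quotient of two power series (Proposition~\ref{P:norm}).
Over a global field we reduce to a rational function field, where it suffices to locate the roots of a polynomial (Proposition~\ref{P:rational}).
Using two quaternion algebras at once then makes it unnecessary to define any set of constants, which was the role of the elliptic curve.

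Several of the ideas are borrowed.
Testing integrality by the parity of the value of a norm goes back to J.~Robinson \cite{Rob49} and Rumely \cite{Rum80}.
Quadratic forms over $K(T)$ were used for this purpose in \cite{KR95,DD12}.
Scaling by a small constant and passing from $K$ to $K\ls$ are taken from \cite{BDD23}, and detecting constants by a curve of high genus is done as in \cite{Koe02}.
Lemma~\ref{L:factor} is a version for $1\times 1$ matrices of the factorisation of Harbater and Hartmann \cite[Propositions 3.2 and 4.5]{HH10}, and Proposition~\ref{P:norm} may be seen as a case of the patching method of \cite{HHK09} that can be done by hand.
Adding the sets attached to two quaternion algebras is familiar from definability in global fields; see e.g.\ \cite{Koe16}.

\smallskip
The article is organised as follows.
Section~\ref{S:val} contains the reduction described above.
Sections~\ref{S:norm} and~\ref{S:quat} provide the two statements on norms, and are independent of each other.
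Theorem~I is proven in Section~\ref{S:large} for large fields and in Section~\ref{S:global} for global fields.
We end with a supplement, not needed for Theorem~I, showing that with Kato's theorem the formula in the global case can be made independent of $F$.

\section{Valuation rings and existential formulas}\label{S:val}

An \emph{$\exists$-$\Lar$-formula} is an existential formula in the language of rings.
An \emph{$\exists$-$\Lar(F)$-formula} may also contain constants from the field $F$.
We write $\rho(F,a_1,\dots,a_n)$ for the set of those $x\in F$ for which $\rho(x,a_1,\dots,a_n)$ holds in $F$.

Let $F/K$ be a function field in one variable, and let $\Val(F/K)$ be the set of valuations on $F$ that are trivial on $K$ and have value group $\zz$.
For $v\in\Val(F/K)$, the valuation ring, its maximal ideal and the residue field are denoted by $\mc{O}_v$, $\mfm_v$ and $Fv$, and the residue of $x\in\mc{O}_v$ by $\ovl{x}$.
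The rings $\mc{O}_v$ are exactly the nontrivial valuation rings of $F$ containing $K$.
We call $v$ a \emph{zero} of $x$ if $v(x)>0$ and a \emph{pole} of $x$ if $v(x)<0$.

For a finite nonempty set $S\subseteq\Val(F/K)$, let $R_S$ be the ring of elements of $F$ without poles outside $S$.
It is a Dedekind domain, and its localisations at maximal ideals are the rings $\mc{O}_v$ with $v\notin S$.

\begin{lem}\label{L:localise}
Let $S\subseteq\Val(F/K)$ be finite and nonempty, $v\in\Val(F/K)\setminus S$ and $s\in F$ with $v(s)=-1$.
For any set $M$ with $R_S\cap\mfm_v\subseteq M\subseteq\mfm_v$, we have
$$\mc{O}_v=\{x\in F\mid \exists\, y,z\in M:\ x(1+z)=sy\}\,.$$
\end{lem}
\begin{proof}
The right hand side lies in $\mc{O}_v$ because $M\subseteq\mfm_v$.
Conversely, let $x\in\mc{O}_v$ and set $\mf{b}=R_S\cap\mfm_v$.
As $x/s\in\mfm_v$, we have $x/s=y/d$ with $y\in\mf{b}$ and $d\in R_S\setminus\mf{b}$.
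Since $\mf{b}$ is maximal, we may multiply $y$ and $d$ by an inverse of $d$ modulo $\mf{b}$.
Then $d=1+z$ with $z\in\mf{b}$.
\end{proof}

For a quadratic form $q$ over $F$, let $\D_F(q)$ be the set of its nonzero values over $F$.
For $s\in F$ we put
$$\M(q,s)=\{x\in F\mid 1+sx^2\in \D_F(q)\}\,.$$
This set is defined by an $\exists$-$\Lar$-formula in $x$, $s$ and the coefficients of $q$.

\begin{lem}\label{L:parity}
Let $v\in\Val(F/K)$ and $s\in F$ with $v(s)=-1$.
Let $q$ be a quadratic form with coefficients in $\mc{O}_v$ whose reduction is anisotropic over $Fv$.
Then $\M(q,s)\subseteq\mfm_v$.
\end{lem}
\begin{proof}
A nonzero vector over $F$ is a scalar multiple of a vector over $\mc{O}_v$ with nonzero reduction, and on the latter $q$ takes a value in $\mc{O}_v^\times$.
Hence $v(\D_F(q))\subseteq 2\zz$.
But if $v(x)\leq 0$, then $v(1+sx^2)=2v(x)-1$ is odd.
\end{proof}

We will only use the forms
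$$\N_b=X_1^2+X_1X_2-bX_2^2\quad\text{and}\quad \N_{a,b}=\N_b(X_1,X_2)-a\,\N_b(X_3,X_4)\,.$$
If $X^2-X-b$ is irreducible over a field, then $b(1+4b)\neq 0$ and a root $\beta$ generates a separable quadratic extension.
The conjugate of $\beta$ is $1-\beta$, and $\N_b$ is the norm form for the basis $(1,\beta)$, so it is anisotropic.
Every separable quadratic extension is of this shape.

\section{Norms in function fields in one variable}\label{S:norm}

Let $L/K$ be a function field in one variable and $w\in\Val(L/K)$.
We call a series in $L\ps$ \emph{bounded at $w$} if the $w$-values of its coefficients are bounded below.
Such series form a subring of $L\ps$ containing $L[t]$.

Let $S\subseteq\Val(L/K)$ be finite and nonempty.
If a series in $R_S\ps$ is bounded at every $w\in S$, then all its coefficients lie in one Riemann--Roch space, which has finite dimension over $K$.
The series then belongs to the subring $L\otimes_K K\ps$ of $L\ps$.

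\begin{lem}\label{L:factor}
For each $w\in S$, let $U_w\in 1+tL\ps$.
There exists $X\in 1+tR_S\ps$ such that $XU_w$ is bounded at $w$ for each $w\in S$.
\end{lem}
\begin{proof}
Fix $m\in\nat$ such that the divisor $m\sum_{w\in S}w$ is non-special.
Then every adele of $L/K$ differs from an element of $L$ by an adele with poles bounded by this divisor \cite[Theorems 1.4.17 and 1.5.4]{Sti09}.
In particular, for any $(y_w)\in L^S$ there is $x\in R_S$ with $w(x+y_w)\geq -m$ for all $w\in S$.

Write $X=1+\sum_{i\geq 1}x_it^i$.
The coefficient of $t^i$ in $XU_w$ is $x_i+y_{w,i}$, where $y_{w,i}$ depends only on $U_w$ and $x_1,\dots,x_{i-1}$.
So we can choose the $x_i\in R_S$ recursively such that $w(x_i+y_{w,i})\geq -m$ for all $w\in S$.
\end{proof}

\begin{prop}\label{P:norm}
Let $F/K$ be a function field in one variable.
Let $b\in F$ be transcendental over $K$ and such that $L=F(\beta)$, where $\beta^2-\beta=b$, is a quadratic extension of $F$.
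Let $\s$ be its nontrivial automorphism, acting on $L\ps$ coefficientwise.
Let $h\in F$ be such that every pole of $bh$ is a zero of $b$.
Then there exist $P,Q\in L\otimes_K K\ps$ with $P\equiv 1 \bmod t$ and
$$Q\,\s(Q)=(1+th)\,P\,\s(P)\,.$$
\end{prop}
\begin{proof}
Let $S_0,S_1\subseteq\Val(L/K)$ be the sets of zeros of $\beta$ and of $\s(\beta)=1-\beta$.
They are finite, nonempty, disjoint and interchanged by $\s$.
The ring $R=R_{S_0\cup S_1}\subseteq L$ is stable under $\s$ and contains $\beta^{-1}$.
It also contains $bh$, because $b=-\beta\,\s(\beta)$.

The recursion $Z=tbh+Z^2$ defines a series $Z\in t(R\cap F)\ps$.
For $U=1-Z/\beta$, an element of $1+tR\ps$, we find
$$U\s(U)=1+(Z-Z^2)/b=1+th\,.$$
By Lemma~\ref{L:factor}, there are $X,Y\in 1+tR\ps$ such that
$$XU\text{ and }YU^{-1}\text{ are bounded on }S_0\,,\qquad X\text{ and }Y\text{ are bounded on }S_1\,.$$
Then $\s(Y)$ is bounded on $S_0$ and $\s(YU^{-1})$ is bounded on $S_1$. We set
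\begin{alignat*}{2}
P&=(XU)\cdot(YU^{-1})&&=X\cdot Y\,,\\
Q&=(XU)\cdot\s(Y)&&=(1+th)\cdot X\cdot\s(YU^{-1})\,.
\end{alignat*}
In each line, the first expression is bounded on $S_0$ and the second on $S_1$.
Since $P,Q\in R\ps$, it follows that $P,Q\in L\otimes_KK\ps$.
Finally, $Q\,\s(Q)=U\s(U)\,P\,\s(P)$.
\end{proof}

\section{Reduced norms over rational function fields}\label{S:quat}

Let $k$ be a field and $q=\N_{a,b}$, where $a,b\in k$ and $a(1+4b)\neq 0$.
Then $q$ is the reduced norm form of a quaternion algebra over $k$, so $\D_k(q)$ is a group.
The algebra is split if and only if $q$ is isotropic, if and only if $a\in\D_k(\N_b)$.
This holds in particular when $X^2-X-b$ has a root in $k$.
We will use the classical norm principle: if $q$ is isotropic over a finite extension $E/k$, then the norm of any element of $E^\times$ lies in $\D_k(q)$.
See \cite[Section 2.6]{GS17} or \cite[Section 18]{EKM08}.

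Now let $k$ be a global field.
We denote by $k_{\mf{p}}$ the completion at a place $\mf{p}$, and by $\Sigma(q)$ the set of places $\mf{p}$ for which $q$ is anisotropic over $k_{\mf{p}}$.
This set is finite, and Hasse's theorem says that $q$ is isotropic if $\Sigma(q)=\emptyset$; see \cite[Chapter XI]{Wei74}.

\begin{prop}\label{P:rational}
Let $k$ be a global field and $q=\N_{a,b}$ as above.
Let $G=T^2-T-b$ and $h=H/G^m$, where $H\in k[T]$ and $\deg H<2m$.
Then $1+\eps h\in\D_{k(T)}(q)$ for every $\eps\in k$ that is sufficiently close to $0$ at all places in $\Sigma(q)$.
\end{prop}
\begin{proof}
Since $G=\N_b(T,-1)$ lies in the group $\D_{k(T)}(q)$, it suffices to show that the monic polynomial $f=G^m+\eps H$ does.

Let $\mf{p}\in\Sigma(q)$, and let $\beta\neq\beta'$ be the roots of $G$ in an algebraic closure of $k_{\mf{p}}$.
If $\eps$ is small enough at $\mf{p}$, then by continuity of roots, every root $\alpha$ of $f$ is so close to one of $\beta,\beta'$ that $|\alpha-\beta|_{\mf{p}}\neq|\alpha-\beta'|_{\mf{p}}$.
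Then $\beta$ and $\beta'$ are not conjugate over the complete field $k_{\mf{p}}(\alpha)$, so they lie in it.

Let $\eps$ be this small at all $\mf{p}\in\Sigma(q)$.
Let $f_0$ be a monic irreducible factor of $f$, and $E=k(\alpha)$ for a root $\alpha$ of $f_0$.
Every completion of $E$ at a place above $\Sigma(q)$ contains a root of $G$.
Hence $q$ is isotropic over all completions of $E$, and so over $E$.
As $f_0$ is the norm of $T-\alpha$ for $E(T)/k(T)$, the norm principle gives $f_0\in\D_{k(T)}(q)$.
Multiplying over the factors of $f$ finishes the proof.
\end{proof}

\begin{lem}\label{L:pair}
Let $E/k$ be a finite separable extension of global fields.
There exist $a,b\in k$ such that $\N_{a,b}$ and $\N_{a+1,b}$ are anisotropic over $E$ and $\Sigma(\N_{a,b})\cap\Sigma(\N_{a+1,b})=\emptyset$.
\end{lem}
\begin{proof}
Infinitely many finite places of $k$ split completely in $E$; let $\mf{p}_0,\mf{p}_1,\mf{p}_2$ be three of them.
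Choose $b\in k$, integral at these places, such that $X^2-X-b$ is irreducible modulo $\mf{p}_0$ and $\mf{p}_1$, and $b\equiv 0\bmod\mf{p}_2$.
In the quadratic extension $k'/k$ given by this polynomial, $\mf{p}_0$ and $\mf{p}_1$ are inert and $\mf{p}_2$ splits.
The local norms for $k'/k$ form an open subgroup of each $k_{\mf{p}}^\times$.
At a finite unramified place this subgroup contains the units, and at an inert place it contains no uniformiser.

Let $W$ be the finite set of places that are archimedean or ramified in $k'$.
By Strong Approximation away from $\mf{p}_2$, there exists $a\in k$ such that
\begin{itemize}
\item $a$ is a uniformiser at $\mf{p}_0$ and $a+1$ is a uniformiser at $\mf{p}_1$;
\item $a+1$ is a local norm at every place in $W$;
\item $a$ is integral at every place outside $W\cup\{\mf{p}_2\}$.
\end{itemize}
For $i=0,1$, the form $\N_{a+i,b}$ is anisotropic over $k_{\mf{p}_i}$, into which $E$ embeds over $k$.
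At the places in $W\cup\{\mf{p}_2\}$, the form $\N_{a+1,b}$ is isotropic.
At any other place, one of $a$ and $a+1$ is a unit, hence a local norm, and the corresponding form is isotropic.
\end{proof}

\section{Function fields over large fields}\label{S:large}

The hypothesis on $K(\sqrt{-1})$ enters only through the following lemma, which is also a consequence of \cite[Theorem 2]{Wha57}.

\begin{lem}\label{L:tower}
If $K(\sqrt{-1})$ has a separable quadratic extension, then so does every finite extension $E$ of $K$.
\end{lem}
\begin{proof}
If $\sqrt{-1}\notin E$, take $E(\sqrt{-1})$.
Otherwise we may assume that $\sqrt{-1}\in K$.
Then any separable quadratic extension $K(\gamma)$ of $K$ again has one.
Indeed, in characteristic different from $2$ we may take $\gamma^2=c\in K$, and $\gamma$ is not a square in $K(\gamma)$ because its norm $-c$ is not a square in $K$.
In characteristic $2$ we may take $\gamma^2-\gamma=c\in K$, and $c\gamma$ is not of the form $y^2-y$ in $K(\gamma)$ because its trace $c$ is not of this form in $K$.
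We thus obtain an infinite tower of separable quadratic extensions of $K$ in an algebraic closure of $E$.
Its first member not contained in $E$ generates a separable quadratic extension of $E$.
\end{proof}

For a field $F$ and $n\geq 1$, we consider the set
$$C_n(F)=\{\eps\in F^\times\mid \exists\, y,z\in F:\ \eps^n+y^n=1=\eps^{n+1}+z^{n+1}\}\,.$$

\begin{lem}\label{L:constants}
Let $F/K$ be a function field in one variable and $\ovl{K}$ an algebraic closure of $K$.
If $F\ovl{K}/\ovl{K}$ has genus at most $g$, then all elements of $C_{g+3}(F)$ are algebraic over $K$.
\end{lem}
\begin{proof}
Take $m\in\{g+3,g+4\}$ not divisible by the characteristic.
A transcendental element of $C_{g+3}(F)$ would embed the function field of the Fermat curve of degree $m$ over $\ovl{K}$ into $F\ovl{K}$.
This curve has genus $\frac12(m-1)(m-2)>g$.
But over an algebraically closed field, the genus does not decrease in finite extensions.
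\end{proof}

\begin{prop}\label{P:specialise}
In the situation of Proposition~\ref{P:norm}, assume that $K$ is large, and let $n\geq 1$.
Then there exists $\eps\in C_n(K)$ such that $1+\eps h$ is a norm for $L/F$.
\end{prop}
\begin{proof}
For every $m\geq 1$, the element $1-t^m$ is an $m$-th power in $K\ps$.
This follows from Hensel's Lemma if the characteristic does not divide $m$, and then in general by applying Frobenius.
Hence $t\in C_n(K\ls)$, say with witnesses $y,z$.

Take $P$ and $Q$ from Proposition~\ref{P:norm}.
Write $P=\sum_{i=1}^r e_i\otimes p_i$ and $Q=\sum_{i=1}^r e_i\otimes q_i$, where $e_1,\dots,e_r\in L$ are $K$-linearly independent and $p_1\neq 0$.
Let $\Lambda\subseteq K\ls$ be the $K$-algebra generated by $t,t^{-1},y,z,p_1^{-1}$ and all $p_i,q_i$.
As $K$ is existentially closed in $K\ls$, there is a $K$-algebra homomorphism $\lambda:\Lambda\to K$.
Then $\eps=\lambda(t)$ lies in $C_n(K)$.
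The homomorphism $\mathrm{id}\otimes\lambda:L\otimes_K\Lambda\to L$ commutes with $\s$ and maps $P,Q$ to elements $P_0,Q_0$ with $P_0\neq 0$.
Therefore $1+\eps h$ is the norm of $Q_0/P_0$.
\end{proof}

We recall how a function field in one variable $F_0/K_0$ behaves under a regular extension $K/K_0$.
Let $F=F_0K$ be the fraction field of $F_0\otimes_{K_0}K$, and let $v_0\in\Val(F_0/K_0)$ have uniformiser $\pi$.
The quotient of the noetherian domain $\mc{O}_{v_0}\otimes_{K_0}K$ by $(\pi)$ is the field $F_0v_0\otimes_{K_0}K$.
So its localisation at $(\pi)$ is a discrete valuation ring of $F$, and it is dominated by every valuation ring of $F$ that contains $K$ and lies over $\mc{O}_{v_0}$.
Hence exactly one $v\in\Val(F/K)$ lies over $v_0$, and it satisfies $v|_{F_0}=v_0$ and $Fv=F_0v_0\otimes_{K_0}K$.
We also use that the genus does not increase under any extension of constants \cite[Chapter V, \S6, Theorem 5]{Che51}.

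\begin{thm}\label{T:large}
For every $g\in\nat$ there is an $\exists$-$\Lar$-formula $\rho(x,s,b)$ with the following property.
Let $F_0/K_0$ be a function field in one variable of genus at most $g$, where $K_0(\sqrt{-1})$ has a separable quadratic extension, and let $v_0\in\Val(F_0/K_0)$.
Then there exist $s,b\in F_0^\times$ with $1+4b\neq 0$ such that
$$\rho(F,s,b)=\mc{O}_v$$
whenever $K$ is a large regular extension of $K_0$, $F=F_0K$, and $v\in\Val(F/K)$ extends $v_0$.
\end{thm}
\begin{proof}
Let $\rho(x,s,b)$ express in any field $F$ that $x(1+z)=sy$ for some $y,z$ in
$$M=\bigcup_{\eps\in C_{g+3}(F)}\M(\N_b,\eps s)\,.$$

Given $v_0$, fix another valuation $w_0\in\Val(F_0/K_0)$.
By Lemma~\ref{L:tower} and Weak Approximation, there is $b\in\mc{O}_{v_0}$ such that $X^2-X-\ovl{b}$ is irreducible over $F_0v_0$ and $w_0(b)>0$.
Then $v_0(b)=0$, $1+4b\neq 0$, and $b$ is transcendental over $K_0$.
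By Strong Approximation \cite[Theorem 1.6.5]{Sti09}, there is $s\in F_0$ such that $v_0(sb)=-1$ and $sb$ has no poles other than $v_0$ and $w_0$.

Now let $K$, $F$ and $v$ be as in the statement.
We have $v(s)=-1$.
As $K/K_0$ is regular, $X^2-X-\ovl{b}$ stays irreducible over $Fv=F_0v_0\otimes_{K_0}K$.
In particular $X^2-X-b$ is irreducible over $F$.
By Lemma~\ref{L:constants}, $v(\eps)=0$ for all $\eps\in C_{g+3}(F)$.
Hence $M\subseteq\mfm_v$, by Lemma~\ref{L:parity}.

Let $S\subseteq\Val(F/K)$ be the set of zeros of $b$.
It is finite, does not contain $v$, and is nonempty because $b$ is transcendental over $K$.
Every pole of $sb$ in $\Val(F/K)$ lies over $v_0$ or $w_0$, and so belongs to $\{v\}\cup S$.
Let $x\in R_S\cap\mfm_v$ and $h=sx^2$.
Then $v(h)>0$ and $bh\in R_S$.
Proposition~\ref{P:specialise} yields $\eps\in C_{g+3}(K)$ with $1+\eps sx^2\in\D_F(\N_b)$, that is, $x\in M$.
Thus $R_S\cap\mfm_v\subseteq M\subseteq\mfm_v$, and Lemma~\ref{L:localise} applies.
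\end{proof}

Taking $K_0=K$ gives Theorem~I for large fields.

\section{Function fields over global fields}\label{S:global}

In this section, $F/K$ is a function field in one variable over a global field.
For a finite set $\Omega\subseteq F$ and $s,a,b\in F$, we consider the sum of sets
$$M_\Omega(s,a,b)=\sum_{\omega\in\Omega}\omega\cdot\big(\M(\N_{a,b},s)+\M(\N_{a+1,b},s)\big)\,.$$
Let $\rho_\Omega(x,s,a,b)$ be an $\exists$-$\Lar(F)$-formula expressing that $x(1+z)=sy$ for some $y,z\in M_\Omega(s,a,b)$.

To apply Section~\ref{S:quat} we need a rational subfield adapted to a given $v\in\Val(F/K)$.
Since $Fv/K$ may be inseparable, we allow a change of base field.
A \emph{chart at $v$} is a pair $(k,T)$, consisting of a global field $k\subseteq\mc{O}_v$ and an element $T\in\mc{O}_v^\times$ transcendental over $k$, such that $F/k(T)$ is finite, $Fv/k$ is separable and $v(k(T)^\times)=\zz$.
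In this case $v\in\Val(F/k)$.
The integral closures of $k[T]$ and of $k[T^{-1}]$ in $F$ are finite modules over these rings.
We fix a finite generating set for each of them and denote the union by $\Omega(k,T)$.
This set does not depend on $v$, and it is contained in $\mc{O}_v$.

\begin{prop}\label{P:chart}
Let $(k,T)$ be a chart at $v\in\Val(F/K)$, and let $\Omega$ be a finite set with $\Omega(k,T)\subseteq\Omega\subseteq\mc{O}_v$.
Then there exist $s,a,b\in F^\times$ with $v(s)=-1$ and $1+4b\neq 0$ such that $\rho_\Omega(F,s,a,b)=\mc{O}_v$.
\end{prop}
\begin{proof}
Choose $a,b\in k$ by Lemma~\ref{L:pair} for $E=Fv$, and set $q_i=\N_{a+i,b}$ for $i=0,1$.
As $\N_b$ is anisotropic over $Fv$, we have $b(1+4b)\neq 0$, and $G=T^2-T-b$ satisfies $v(G)=0$.
Let
$$A=\{H/G^m\mid m\in\nat,\ H\in k[T],\ \deg H\leq 2m\}\,,$$
the ring of elements of $k(T)$ with no pole other than the zero of $G$.
Its integral closure in $F$ is $R_S$, where $S\subseteq\Val(F/k)$ is the set of zeros of $G$.
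Set $\mf{a}=A\cap\mfm_v$ and $\mf{b}=R_S\cap\mfm_v$.
Let $\pi\in k[T]$ be the minimal polynomial of $\ovl{T}\in Fv$.
Then $v(\pi)=1$, because $v(k(T)^\times)=\zz$.

We claim that
\begin{equation}\label{E:sum}
\mf{a}\subseteq \M(q_0,\pi^{-1})+\M(q_1,\pi^{-1})\,.
\end{equation}
Let $x=H/G^m\in\mf{a}$.
Then $\pi$ divides $H$, so $h=x^2/\pi$ is the quotient of a polynomial of degree less than $4m$ by $G^{2m}$.
By Weak Approximation, choose $\eps\in k$ close to $0$ at the places in $\Sigma(q_0)$ and close to $1$ at those in $\Sigma(q_1)$.
Proposition~\ref{P:rational} gives $1+\eps^2h\in\D_F(q_0)$ and $1+(1-\eps)^2h\in\D_F(q_1)$.
Now $x=\eps x+(1-\eps)x$ proves \eqref{E:sum}.

Next, we have $R_S\subseteq\sum_{\omega\in\Omega}\omega A$.
Indeed, this can be checked after localising at each maximal ideal of $A$.
Such a localisation of $A$ is also a localisation of $k[T]$ or of $k[T^{-1}]$, so its integral closure in $F$ is spanned by a subset of $\Omega(k,T)$.

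Since $v(k(T)^\times)=\zz$, the prime $\mf{b}$ occurs exactly once in the factorisation of $\mf{a}R_S$.
So there is $c\in R_S\setminus\mf{b}$ with $c\mf{b}\subseteq\mf{a}R_S$.
Set $s=c^2/\pi$.
Then $v(s)=-1$ and $\M(q_i,s)=c^{-1}\M(q_i,\pi^{-1})$.
Using \eqref{E:sum} and Lemma~\ref{L:parity}, we obtain
$$\mf{b}\ \subseteq\ c^{-1}\mf{a}R_S\ \subseteq\ \sum_{\omega\in\Omega}\omega c^{-1}\mf{a}\ \subseteq\ M_\Omega(s,a,b)\ \subseteq\ \mfm_v\,.$$
The statement follows from Lemma~\ref{L:localise}, applied to $F/k$.
\end{proof}

\begin{lem}\label{L:charts}
\begin{enumerate}[$(a)$]
\item There is a chart at every $v\in\Val(F/K)$.
\item There is a set of at most two pairs $(k,T)$ which contains a chart at $v$ for all but finitely many $v\in\Val(F/K)$.
\end{enumerate}
\end{lem}
\begin{proof}
In a finite separable extension of function fields in one variable, almost all valuations are unramified, that is, they have ramification index $1$ and separable residue extension.
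In characteristic $0$ we can therefore take $k=K$, with any $T$ such that $v(T-1)=1$ for $(a)$, and with any $T$ transcendental over $K$ for $(b)$.

Assume that the characteristic is $p>0$.
If an element $e$ of a global field $E$ of characteristic $p$ is not a $p$-th power, then $e$ is transcendental over $\ff_p$ and $E/\ff_p(e)$ is separable \cite[Proposition 3.10.2]{Sti09}.

$(a)$ Take $u\in\mc{O}_v$ such that $\ovl{u}$ is not a $p$-th power in $Fv$, and $T\in F$ with $v(T-1)=1$.
Then $v$ is trivial on $k=\ff_p(u)$ but not on $k(T)$, so $T$ is transcendental over $k$.
As $F/\ff_p$ is finitely generated of transcendence degree $2$, the pair $(k,T)$ is a chart at $v$.

$(b)$ We may assume that $K$ is relatively algebraically closed in $F$.
Take $u\in K$ which is not a $p$-th power in $K$, and hence not in $F$.
Extend it to a $p$-basis $(u,T)$ of $F$.
Then $F/\ff_p(u,T)$ is finite and separable.
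Almost all $v\in\Val(F/K)$ satisfy $v(T)=0$ and are unramified in this extension.
For such $v$, the residue field of $\ff_p(u,T)$ is the global field $E=\ff_p(\ovl{u},\ovl{T})$, and $Fv/E$ is separable.
Since $E$ is not perfect, one of $\ovl{u}$ and $\ovl{T}$ is not a $p$-th power in $E$.
Accordingly, $(\ff_p(u),T)$ or $(\ff_p(T),u)$ is a chart at $v$.
\end{proof}

\begin{thm}\label{T:global}
Let $F/K$ be a function field in one variable over a global field.
There is an $\exists$-$\Lar(F)$-formula $\rho(x,s,a,b)$ such that, for each $v\in\Val(F/K)$, we have
$$\rho(F,s,a,b)=\mc{O}_v$$
for some $s,a,b\in F^\times$ with $1+4b\neq 0$.
\end{thm}
\begin{proof}
Let $\Omega$ be the union of the sets $\Omega(k,T)$ for the pairs in Lemma~\ref{L:charts}~$(b)$.
As $\Omega\subseteq\mc{O}_v$ for almost all $v$, Proposition~\ref{P:chart} applies with this $\Omega$ to all $v\in\Val(F/K)$ except for finitely many, say $v_1,\dots,v_r$.
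By Lemma~\ref{L:charts}~$(a)$ and Proposition~\ref{P:chart}, each $\mc{O}_{v_i}$ is defined by some $\exists$-$\Lar(F)$-formula $\varphi_i(x)$.
Choose distinct $c_1,\dots,c_r\in K^\times$ and let $\rho$ be
$$\Big(\rho_\Omega(x,s,a,b)\wedge\bigwedge_{i=1}^r s\neq c_i\Big)\ \vee\ \bigvee_{i=1}^r\big(s=c_i\wedge\varphi_i(x)\big)\,.$$
For $v=v_i$ we take $s=c_i$ and any admissible $a,b$.
For all other $v$ we take the parameters from Proposition~\ref{P:chart}, noting that $s\notin K$ because $v(s)=-1$.
\end{proof}

This completes the proof of Theorem~I.

\medskip
As in \cite[Theorem 10.11]{BDD23}, the formula in Theorem~\ref{T:global} depends on $F$.
For the construction in \cite{BDD23}, this dependence can be confined to five further parameters \cite[Remark 10.15]{BDD23}.
We conclude by showing that it can be removed altogether if one admits two results that were not used above.

The first is Kato's theorem \cite[Theorem 0.8(2) and p.~146]{Kat86}.
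For a regular function field in one variable $F/k$ over a global field, it says that a $3$-fold Pfister form $\N_{a,b}\perp -c\,\N_{a,b}$ over $F$ is isotropic if it is isotropic over $Fk_{\mf{p}}$ for every place $\mf{p}$ of $k$.
The second is a case of Greenberg's theorem \cite[Theorem 1]{Gre66}: any solution in $k\ps$ of a finite polynomial system over $k[t]$ is congruent modulo $t$ to a solution in the henselisation of $k[t]_{(t)}$.

\begin{prop}\label{P:absolute}
In Theorem~\ref{T:global} one can take for $\rho$ the $\exists$-$\Lar$-formula $\rho_{\{1\}}$, which depends neither on $K$ nor on $F$.
\end{prop}
\begin{proof}
Let $v\in\Val(F/K)$.
By Lemma~\ref{L:charts}~$(a)$, there is a global field $k$ such that $v\in\Val(F/k)$ and $Fv/k$ is separable.
We replace $k$ by its relative algebraic closure in $F$, so that $F/k$ is regular \cite[Lemma 2.7.5]{FJ08}.
Choose $a,b_0\in k$ by Lemma~\ref{L:pair} for $E=Fv$, and set $q_i=\N_{a+i,b_0}$.

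Take $\pi\in F$ with $v(\pi)=1$ and put $b=b_0+(1+4b_0)(\pi^2-\pi)$.
Then $b$ is transcendental over $k$ and has the same residue as $b_0$.
If $\beta_0^2-\beta_0=b_0$, then $\beta=\beta_0+\pi(1-2\beta_0)$ satisfies $\beta^2-\beta=b$.
Hence $L=F(\beta)$ equals $F(\beta_0)$.
Let $S\subseteq\Val(F/k)$ be the set of zeros of $b$.
Choose $s\in F$ with $v(s)=-1$ such that $sb$ has no poles outside $S\cup\{v\}$.

Let $x\in R_S\cap\mfm_v$ and $h=sx^2$, and take $P,Q\in L\otimes_kk\ps$ from Proposition~\ref{P:norm}.
In the coordinates of $P$ and $Q$ with respect to a $k$-basis of $L$, the identity given there is a finite polynomial system over $k[t]$.
By Greenberg's theorem we may assume that these coordinates lie in the henselisation of $k[t]_{(t)}$.
They then converge near $0$ in each $k_{\mf{p}}$, because the ring of convergent power series over $k_{\mf{p}}$ is henselian.
Since $P\s(P)\equiv 1\bmod t$, evaluating at $t=\eps$ shows that $1+\eps h\in\D_{Fk_{\mf{p}}}(\N_{b_0})$ for all $\eps\in k$ close enough to $0$ at $\mf{p}$.

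Hence, if $\eps$ is close to $0$ at all places in $\Sigma(q_i)$, then $q_i\perp-(1+\eps h)q_i$ is isotropic over every $Fk_{\mf{p}}$, and so over $F$.
As $q_i$ is anisotropic over $F$ and $\D_F(q_i)$ is a group, this gives $1+\eps h\in\D_F(q_i)$.
As in the proof of \eqref{E:sum}, we conclude that $x\in\M(q_0,s)+\M(q_1,s)$.
Now Lemmas~\ref{L:parity} and~\ref{L:localise} yield $\rho_{\{1\}}(F,s,a,b_0)=\mc{O}_v$.
\end{proof}

\end{document}
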